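\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newenvironment{proof}{\medskip\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}

\title{Balanced bi-trees of optimal size in strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{bi-tree} is formed by an in-tree and an out-tree which have the same root and no other common vertex. Bessy, Thomassé and Viennot proved that every strongly connected digraph on $n$ vertices has a bi-tree whose two trees have at least $n/6$ vertices each, and asked for the best possible bound. We show that the answer is exactly $\lceil (n+2)/3\rceil$ for every $n\geq 3$, and that such a bi-tree can be found in quadratic time. More generally, for $2\leq s\leq (n+1)/3$, we find a bi-tree which covers all but at most $s-2$ vertices and whose two trees have more than $s$ vertices each. This raises the approximation ratio of the {\tt Forward Connected Pairs Problem} from $1/18$ to $1/4$. The proof starts from a largest strongly connected set whose removal leaves a large in-tree or out-tree, and sweeps along an ear of this set.
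\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that each arc of a strongly connected digraph $D$ must be given a single date, and that a path can be travelled only if its dates increase. The {\tt Maximum Reachability Edge Temporalisation} problem ({\tt MRET}) asks for dates which connect as many ordered pairs of vertices as possible. Balliu, Brunelli, Crescenzi, Olivetti and Viennot~\cite{BBCOV} proved that it is NP-hard. With a view to approximating it, they conjectured that $D$ always contains an in-tree and an out-tree of linear size which have the same root and no common arc. If the in-tree is scheduled first, each of its vertices can then reach the whole out-tree.

Bessy, Thomassé and Viennot~\cite{BTV} proved this conjecture in a stronger form. They found a \emph{bi-tree}, in which the root is the only vertex shared by the two trees, with at least $n/6$ vertices in each tree. An example from~\cite{BBCOV} rules out more than $n/3+O(1)$ vertices in each tree, and the right constant was left open~\cite[Problem~2 and Section~6]{BTV}. We close this gap, and determine the optimal bound for every $n$.

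\paragraph*{Related work}
To our knowledge, $n/6$ was the best known lower bound. Its proof in~\cite{BTV} has two steps. A special depth-first search yields a circuit which is a balanced separator, at the cost of a factor $3$. This circuit is then cut into two paths, one for each tree, at the cost of a factor $2$. Cycle separators of digraphs, where the requirement is that the remaining strong components are small, go back to Kao~\cite{Kao}.

For undirected graphs, the bound $n/3$ follows from the classical splitting of a spanning tree at a centroid. This argument does not apply to digraphs, since the arcs which lead to a vertex cannot be used to leave it. In general, in-trees and out-trees are hard to combine: Bang-Jensen~\cite{BJ} presents a proof that the existence of an arc-disjoint spanning pair with a common root is NP-complete to decide.

\paragraph*{Main results}
We prove that every strongly connected digraph on $n\geq 3$ vertices has a bi-tree whose in-tree $B^-$ and out-tree $B^+$ satisfy
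\[
|B^-|,\ |B^+|\ \geq\ \left\lceil \frac{n+2}{3}\right\rceil ,
\]
and that it can be computed in time $O(n^2)$ (Theorem~\ref{th:main}). The bound is attained for every $n$ by a tree whose edges are replaced by pairs of opposite arcs (Proposition~\ref{prop:spider}). So the worst case for digraphs is the same as for undirected graphs. The bound $n/3+O(1)$ of~\cite{BBCOV} holds for trees which are only required to be arc-disjoint. Hence the vertex-disjoint and arc-disjoint problems have the same optimal constant, a point also raised in~\cite{BTV}. With vertex weights of sum $W$, both trees can be given weight at least $W/3$, in place of $W/6$ (Corollary~\ref{cor:weights}).

These bounds come from a more general statement (Theorem~\ref{th:general}): for $2\leq s\leq (n+1)/3$, some bi-tree has $|B^-|,|B^+|\geq s+1$ and covers all but at most $s-2$ vertices. For scheduling, $s\approx n/4$ is the best choice. It gives a $1/8$-approximation of {\tt MRET} on strongly connected digraphs, and a $1/4$-approximation of its vertex-ordering version, the {\tt Forward Connected Pairs Problem} ({\tt FCPP}). The ratios obtained from~\cite{BTV} are $1/36$ and $1/18$.

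\paragraph*{Main techniques: peripheral sets and ears}
We borrow one idea from~\cite[Theorem~3]{BTV}: a path is grown along a circuit until its in-weight or its out-weight reaches a threshold. Our weights are different. The in-weight of a path $P$ counts the vertices which \emph{need} $P$ in order to reach the rest of the circuit, and the out-weight counts those which need $P$ in order to be reached from it. If the in-weight is the first to reach $n/3$, we build an in-tree of size about $n/3$ on $P$. At most about $n/3$ further vertices are cut off by $P$, and the last third forms the out-tree.

The difficulty is that the in-tree must grow by whole strong components, so it can overshoot $n/3$ by a linear amount. To pay for this, we start the sweep at a strongly connected set $K$, and use an ear of $K$ as the circuit. The vertices of $K$ are counted in both weights, which saves $|K|$ vertices. We take $K$ as large as possible among the sets from which a sweep can start, called \emph{peripheral}. A component larger than $K$ is then not peripheral, and we use this to build a bi-tree around it directly.

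\section{Definitions}
\label{sec:definitions}

Throughout, $D=(V,A)$ is a digraph with $n$ vertices and $m$ arcs. Opposite arcs are allowed, and paths in digraphs are directed. A nonempty set $X\subseteq V$ is \emph{strong} if the induced digraph $D[X]$ is strongly connected, and $D$ is \emph{strong} if $V$ is. The \emph{components} of a digraph are its maximal strong sets. The \emph{out-section} of a vertex $x$ is the set of vertices reachable from $x$, including $x$, and its \emph{in-section} is the set of vertices which reach $x$. A set $X$ of vertices of a digraph $H$ is \emph{closed in $H$} if no arc of $H$ leaves $X$. A closed set is a union of components of $H$.

We call $X$ an \emph{out-set with root $r$} if $r\in X$ and $r$ reaches every vertex of $X$ in $D[X]$. Equivalently, $X$ is spanned by an \emph{out-tree}, that is, a tree oriented away from $r$. \emph{In-sets} and \emph{in-trees} are defined by reversing the arcs. A \emph{bi-tree} $B$ consists of an in-tree $B^-$ and an out-tree $B^+$ with the same root, its \emph{center}, and no other common vertex. Sizes count vertices, so $|B|=|B^-|+|B^+|-1$. The bi-tree is \emph{balanced} if $|B^-|=|B^+|$. A set or a bi-tree \emph{misses} the vertices of $V$ which it does not contain.

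We first give two examples which limit what can be proved. The first is the usual extremal example for splitting a tree.

\begin{proposition}\label{prop:spider}
For every $n\geq 3$, there is a strong digraph on $n$ vertices in which every bi-tree $B$ satisfies $\min(|B^-|,|B^+|)\leq \lceil (n+2)/3\rceil$.
\end{proposition}

\begin{proof}
Let $G$ be a tree on $n$ vertices made of a vertex $h$ and three paths attached to $h$, the \emph{legs}, each with at most $\lceil (n-1)/3\rceil$ vertices (one leg is empty if $n=3$). Replace each edge by two opposite arcs, and let $B$ be a bi-tree with center $c$. A connected component of $G-c$ contains only one neighbor of $c$, so it meets at most one of $B^-$ and $B^+$. If $c=h$, one of the two trees therefore meets at most one leg. If $c\neq h$, one of them avoids the connected component containing $h$, and lies within a leg. In both cases this tree has at most $\lceil (n-1)/3\rceil+1$ vertices.
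\end{proof}

The second example shows that, when $\sqrt n\ll s\ll n$, asking for more than $s$ vertices in both trees can force the bi-tree to miss $(1-o(1))s$ vertices.

\begin{proposition}\label{prop:missed}
Let $n=q^2$ and $s\geq q\geq 2$. There is a strong digraph on $n$ vertices in which every bi-tree $B$ with $|B^-|,|B^+|\geq s+1$ misses at least $s-s^2/n-2q-1$ vertices.
\end{proposition}

\begin{proof}
Take $q$ vertices called \emph{hubs}. For each ordered pair $(u,v)$ of distinct hubs, add a vertex $z_{uv}$ and the arcs $uz_{uv}$ and $z_{uv}v$. Unless it is the center, $z_{uv}$ can belong to $B^-$ only if $v$ does, and to $B^+$ only if $u$ does. So a tree of $B$ with $p$ hubs has at most $pq+1$ vertices, and each tree has at least $s/q$ hubs.

Let $x$ and $y$ be the numbers of hubs outside $B^+$ and outside $B^-$, and let $\mu=s/q-1\geq 0$. The two trees share only one vertex, hence $x,y\geq \mu$ and $x+y\geq q-1$. It follows that $xy\geq \mu(q-1-\mu)\geq s-s^2/n-q$. Finally, $B$ misses every $z_{uv}$ other than the center with $u\notin B^+$ and $v\notin B^-$, and there are at least $xy-q-1$ of them.
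\end{proof}

\section{Sweeping an ear of a peripheral set}
\label{sec:sweep}

Until the proof of Theorem~\ref{th:general}, we fix a strong digraph $D$ and an integer $s$ such that
\[
s\geq 2 \qquad\text{and}\qquad n\geq 3s-1 .
\]
A bi-tree $B$ is \emph{good} if $|B^-|,|B^+|\geq s+1$ and $B$ misses at most $s-2$ vertices.

A strong set $K$ is \emph{peripheral} if some in-set or out-set disjoint from $K$ has at least $n-s+1$ vertices. We call this in-set or out-set a \emph{witness} for $K$. A peripheral set has at most $s-1$ vertices. Since $s\geq 2$, any leaf of a spanning out-tree of $D$ forms a peripheral set. Reversing all arcs of $D$ affects neither the peripheral sets nor the existence of a good bi-tree.

The next proposition is the result of the sweep. The vertex $c$ is the intended center, $P$ is the base of the in-tree, and $F$ is a supply of vertices with which to complete it.

\begin{proposition}\label{prop:sweep}
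Let $K$ be a peripheral set of size $k$. Possibly after reversing all arcs, there are a strong set $N$, a vertex $c\in N$, a set $P$ with $K\subseteq P\subseteq N\setminus\{c\}$ and a set $F\subseteq V\setminus N$ such that:
\begin{itemize}
\item[(a)] $P\cup\{c\}$ is an in-set with root $c$, and $|P|\leq s\leq |P|+|F|$;
\item[(b)] every arc leaving $F$ ends in $P\cup\{c\}$;
\item[(c)] the out-section of $c$ in $D-P$ contains all but at most $s-1-k$ vertices of $V\setminus P$.
\end{itemize}
\end{proposition}

\begin{proof}
By reversing the arcs if needed, we may assume that $K$ has a witness which is an out-set. Let $x_1$ be the second vertex of a shortest path from $K$ to the root of this witness. The out-section of $x_1$ in $D-K$ contains the witness, so it has at least $n-s+1$ vertices. Let $x_1,\dots,x_\ell,y$ be a shortest path from $x_1$ to $K$, where $y\in K$. For $0\leq j\leq \ell$, put $P_j=K\cup\{x_1,\dots,x_j\}$. The set $N=P_\ell$ is obtained by adding an ear to $K$, so it is strong.

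For $0\leq j<\ell$, define
\begin{align*}
I_j&=V\setminus(\text{in-section of $x_\ell$ in $D-P_j$}),\\
O_j&=V\setminus(\text{out-section of $x_{j+1}$ in $D-P_j$}),
\end{align*}
and let $I_\ell=O_\ell=V$. The choice of $x_1$ gives $|O_0|\leq s-1$. For every $j$, the definitions also give:
\begin{itemize}
\item $I_j\cap N=O_j\cap N=P_j$;
\item every arc leaving $I_j\setminus P_j$ ends in $P_j$;
\item every arc entering $O_j\setminus P_j$ starts in $P_j$.
\end{itemize}
Let $j$ be the least index in $\{1,\dots,\ell\}$ such that $\max(|I_j|,|O_j|)\geq s+1$. It exists because $n\geq s+1$.

Suppose first that $|I_j|\geq s+1$. We take $P=P_{j-1}$, $c=x_j$ and $F=I_j\setminus P_j$. Then $P\cup\{c\}=P_j$ is an in-set with root $c$, property (b) holds, and $|P|+|F|=|I_j|-1\geq s$. If $j=1$, we have $|O_{j-1}|\leq s-1$ and $|P|=k$. If $j\geq 2$, we have $|O_{j-1}|\leq s$ by the choice of $j$, and $|P|\geq k+1$. As $P\subseteq O_{j-1}$, in both cases $|P|\leq s$ and $|O_{j-1}\setminus P|\leq s-1-k$. This completes (a) and proves (c).

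Suppose now that $|I_j|\leq s$, so that $|O_j|\geq s+1$ and $j<\ell$. We take $P=P_j$, $c=x_\ell$ and $F=O_j\setminus P_j$. Because of the arc $x_\ell y$, the set $P\cup\{c\}$ is an out-set with root $c$. We have $|P|\leq |I_j|\leq s<|O_j|=|P|+|F|$, and every arc entering $F$ starts in $P$. The vertices of $V\setminus P$ outside the in-section of $c$ in $D-P$ are those of $I_j\setminus P$, and there are at most $s-(k+1)$ of them. Hence (a), (b) and (c) hold once all arcs are reversed.
\end{proof}

We now add components of $F$ to the in-tree one at a time. Given a strong set $N$ and a component $M$ of $D-N$, let $\Delta(M)$ denote the set of vertices outside $M$ which are reachable from $M$ in $D-N$. Both $\Delta(M)$ and $M\cup\Delta(M)$ are closed in $D-N$.

\begin{proposition}\label{prop:fill}
If $D$ has a peripheral set of size $k$, then one of the following holds:
\begin{itemize}
\item $D$ has a good bi-tree;
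\item possibly after reversing all arcs, there are a strong set $N$ and a component $M$ of $D-N$ such that $|N|>k$, $|M|>k$ and $|\Delta(M)|\leq s-1-k$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $N,c,P,F$ from Proposition~\ref{prop:sweep}, and let $R$ be the out-section of $c$ in $D-P$. We have $|N|>|P|\geq k$. By (b), the set $F$ is closed in $D-N$. List the components of $D-N$ contained in $F$ in reverse topological order $M_1,\dots,M_p$, so that each $F_i=M_1\cup\dots\cup M_i$ is closed in $D-N$. Let $F_0=\emptyset$. By (a), there is a least $q\geq 0$ such that $|P|+|F_q|\geq s$.

If $q\geq 1$ and $|M_q|>k$, the second outcome holds with $M=M_q$, since $\Delta(M_q)\subseteq F_{q-1}$ and $|F_{q-1}|\leq s-1-|P|\leq s-1-k$. Otherwise we have
\[
s\leq |P|+|F_q|\leq s-1+k ,
\]
where for $q=0$ we use $|P|\leq s$ and $k\geq 1$. Put $X=P\cup\{c\}\cup F_q$ and $Y=R\setminus F_q$, so that $X\cap Y=\{c\}$.

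Every arc leaving $F_q$ ends in $P\cup\{c\}$. As $D$ is strong, each vertex of $F_q$ thus reaches $P\cup\{c\}$ inside $X$, and $X$ is an in-set with root $c$. For the same reason, a path of $D-P$ which starts at $c$ and enters $F_q$ cannot leave $F_q$. So a path of $D-P$ from $c$ to a vertex of $Y$ stays in $Y$, and $Y$ is an out-set with root $c$.

The resulting bi-tree contains $P\cup R$, so by (c) it misses at most $s-1-k\leq s-2$ vertices. Moreover $|X|\geq s+1$ and
\[
|Y|\geq n-(s-1-k)-(|P|+|F_q|)\geq n-2s+2\geq s+1 .
\]
Hence it is good.
\end{proof}

\section{Large components}
\label{sec:large}

It remains to treat the second outcome of Proposition~\ref{prop:fill}. Here we shall find an in-set and an out-set which are disjoint, and join them afterwards. An in-set $S$ and an out-set $T$ are \emph{linked} if they are disjoint and some path from a root of $S$ to a root of $T$ has no internal vertex in $S\cup T$.

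\begin{proposition}\label{prop:link}
If $S$ and $T$ are linked, $|S|,|T|\geq s$ and $S\cup T$ misses at most $s-2$ vertices, then $D$ has a good bi-tree.
\end{proposition}

\begin{proof}
We have $|S|+|T|\geq n-s+2\geq 2s+1$, so one of the two sets has at least $s+1$ vertices. Take as center the end of the linking path in this set, and add the whole path to the other set, which thereby gains at least one vertex.
\end{proof}

\begin{proposition}\label{prop:large}
Let $k\geq 1$, let $N$ be a strong set and let $M$ be a component of $D-N$. If $|N|>k$, $|M|>k$ and $|\Delta(M)|\leq s-1-k$, then $D$ has a good bi-tree or a peripheral set of size greater than $k$.
\end{proposition}

\begin{proof}
Let $H=D-N$. We shall repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] If $X$ is closed in $H$, then $V\setminus X$ is an out-set, and any vertex of $N$ can be taken as its root.
\end{itemize}
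Indeed, a shortest path from $N$ to a vertex outside $X$ lies in $H$ after its first vertex, and so cannot meet $X$.

For a component $L$ of $H$, let $U(L)$ consist of $L$ and of the vertices of $D-L$ which have no path to $N$ in $D-L$. Then $U(L)$ is disjoint from $N$, its complement $V\setminus U(L)$ is an in-set, and every arc leaving $U(L)$ starts in $L$. As $D$ is strong, the last property shows that $U(L)$ is an in-set rooted at any vertex of $L$. It also shows that $U(L)\cup\Delta(L)$ is closed in $H$. The vertices of $U(L)$ reach $L$ in $H$ while those of $\Delta(L)$ do not, so $U(L)\cap\Delta(L)=\emptyset$. In particular $U(L)$ is the difference of two closed sets, hence a union of components of $H$.

Assume that no peripheral set has size greater than $k$. Then
\begin{equation}\label{eq:U}
|U(L)|\geq s\quad\text{for every component $L$ of $H$ with $|L|>k$,}
\end{equation}
since otherwise $V\setminus U(L)$ would be a witness for $L$. We also have
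\begin{equation}\label{eq:Delta}
s\leq |M\cup\Delta(M)|\leq n-s .
\end{equation}
If the first inequality failed, $V\setminus(M\cup\Delta(M))$ would be a witness for $M$, by $(*)$. If the second failed, the out-set $M\cup\Delta(M)$ would be a witness for $N$.

List the components of $H$ contained in $U(M)$ as $L_1,\dots,L_p$, with no arc from $L_i$ to $L_j$ when $i<j$. All of them reach $M$ inside $U(M)$, so $L_1=M$. By~\eqref{eq:U}, there is a least $q$ such that $S=L_1\cup\dots\cup L_q$ has at least $s$ vertices. The set $S$ is closed in $D[U(M)]$. Consequently $S$ is an in-set rooted at any vertex of $M$, and $S\cup\Delta(M)$ is closed in $H$.

\medskip\noindent
\emph{Case 1: $q=1$ or $|L_q|\leq k$.}
Let $T=V\setminus(S\cup\Delta(M))$. By $(*)$, this is an out-set rooted at any vertex of $N$. A shortest path from $M$ to $N$ has all its internal vertices in $\Delta(M)$, so $S$ and $T$ are linked. Their union misses only $\Delta(M)$, which has at most $s-2$ vertices. If $q=1$, then $S=M$ and $|T|\geq s$ by~\eqref{eq:Delta}. If $|L_q|\leq k$, then $|S|\leq s-1+k$ and
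\[
|T|\geq n-(s-1+k)-(s-1-k)\geq s+1 .
\]
Proposition~\ref{prop:link} gives a good bi-tree.

\medskip\noindent
\emph{Case 2: $q\geq 2$ and $|L_q|>k$.}
Let $L=L_q$. This time the in-set is $U(L)$, which has at least $s$ vertices by~\eqref{eq:U}, and $M$ goes to the out-set. Since $L\neq M$ and $L$ reaches $M$ in $H$, we have $M\cup\Delta(M)\subseteq\Delta(L)$. Put
\[
Z=\Delta(L)\setminus(M\cup\Delta(M))
\qquad\text{and}\qquad
T=V\setminus(U(L)\cup Z).
\]
The set $S\cup\Delta(M)$ is closed in $H$ and contains $L$, so it contains $\Delta(L)$. Thus $Z\subseteq S\setminus(L\cup M)$, and the choice of $q$ gives $|Z|\leq s-1-|M|\leq s-2$.

The set $T$ is the union of $M\cup\Delta(M)$ and $V\setminus(U(L)\cup\Delta(L))$. The former is an out-set rooted at any vertex of $M$, and it sends an arc to $N$ because $D$ is strong. The latter is an out-set rooted at any vertex of $N$, by $(*)$. Hence $T$ is an out-set rooted at any vertex of $M$, and $|T|\geq s$ by~\eqref{eq:Delta}.

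Finally, consider a shortest path from $L$ to $M$ in $H$. Its internal vertices belong to $\Delta(L)\setminus M$, and they are not in $\Delta(M)$ since they reach $M$ in $H$. So they lie in $Z$, and $U(L)$ and $T$ are linked. Their union misses only $Z$, and Proposition~\ref{prop:link} applies again.
\end{proof}

\begin{theorem}\label{th:general}
Let $D$ be a strong digraph with $n$ vertices and $m$ arcs, and let $s$ be an integer with $2\leq s\leq (n+1)/3$. Then $D$ contains a bi-tree $B$ such that
\[
|B^-|\geq s+1,\qquad |B^+|\geq s+1\qquad\text{and}\qquad |B|\geq n-s+2 .
\]
Such a bi-tree can be computed in time $O(m+sn)$.
\end{theorem}

\begin{proof}
For existence, let $k\geq 1$ be the largest size of a peripheral set, and apply Propositions~\ref{prop:fill} and~\ref{prop:large}.

For the algorithm, first replace $D$ by the union of a spanning in-tree and a spanning out-tree with the same root. This takes time $O(m)$ and leaves a strong digraph with at most $2n-2$ arcs. We maintain a peripheral set $K$ together with a witness, starting from a leaf of the out-tree. A \emph{round} follows the proofs of Propositions~\ref{prop:sweep}, \ref{prop:fill} and~\ref{prop:large} with $k=|K|$. The absence of a larger peripheral set is used only through four inequalities: \eqref{eq:U} for $M$, \eqref{eq:U} for $L_q$ in Case~2, and the two inequalities of~\eqref{eq:Delta}. We test each of them when it is needed. If one fails, the proof exhibits a larger peripheral set and a witness for it, and we begin a new round with them. Otherwise the round returns a good bi-tree. Since $|K|\leq s-1$, there are at most $s-1$ rounds.

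Each round takes time $O(n)$. Apart from the computation of the numbers $|I_j|$ and $|O_j|$, it consists of a bounded number of graph searches and decompositions into components. For $j<\ell$, the set $V\setminus I_j$ consists of $x_{j+1},\dots,x_\ell$ and of the vertices of $D-N$ which reach one of them by a path with no internal vertex in $N$. So it is obtained from $V\setminus I_{j+1}$ by a backward search from $x_{j+1}$ through the vertices of $D-N$ not yet visited. Taking $j=\ell-1,\dots,0$, these searches scan each arc at most once in total. Forward searches give all the numbers $|O_j|$ in the same way.
\end{proof}

The largest admissible value of $s$ gives our main result.

\begin{theorem}\label{th:main}
Every strong digraph on $n\geq 3$ vertices contains a bi-tree $B$ with $|B^-|=|B^+|=\lceil (n+2)/3\rceil$, which can be computed in time $O(n^2)$. This size is best possible for every $n\geq 3$.
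\end{theorem}

\begin{proof}
For $n\geq 5$, apply Theorem~\ref{th:general} with $s=\lfloor (n+1)/3\rfloor$, for which $s+1=\lceil (n+2)/3\rceil$, and delete leaves until both trees have exactly this size. For $n\in\{3,4\}$ we need a path on three vertices. One exists if $D$ has a circuit of length at least three. If not, every arc has an opposite arc, and we use that a connected graph on at least three vertices contains such a path. Optimality is Proposition~\ref{prop:spider}.
\end{proof}

Problem~2 of~\cite{BTV} asks for the largest constant $c_b$ such that strong digraphs have balanced bi-trees with at least $c_bn$ vertices in total, and $c_b\geq 1/3$ is proved there. Leaving aside the trivial exception $n=2$, Theorem~\ref{th:main} gives $c_b=2/3$.

\section{Forward pairs and vertex weights}
\label{sec:consequences}

Given an ordering of $V$, an ordered pair $(x,y)$ of distinct vertices is \emph{forward connected} if some path from $x$ to $y$ visits its vertices in increasing order. In {\tt FCPP}, we are given a strong digraph and look for an ordering with as many such pairs as possible. Theorem~\ref{th:main} yields about $n^2/9$ pairs. We gain a little more by allowing the bi-tree to be unbalanced.

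\begin{corollary}\label{cor:forward}
For every strong digraph on $n\geq 8$ vertices, an ordering with at least $n^2/8$ forward connected pairs can be found in time $O(n^2)$. Hence {\tt FCPP} has a $1/4$-approximation, and {\tt MRET} on strong digraphs has a $1/8$-approximation, both in quadratic time.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:general} with $s=\lfloor n/4\rfloor$. Both $|B^-|$ and $|B^+|$ are at least $s+1$, and their sum is at least $n-s+3$. Therefore
\[
|B^-|\,|B^+|\geq (s+1)(n-2s+2)>\frac n4\left(\frac n2+2\right)>\frac{n^2}{8}+1 .
\]
Extend a topological ordering of $B$ to $V$. All the $|B^-|\,|B^+|-1$ pairs $(x,y)$ with $x\in B^-$, $y\in B^+$ and $x\neq y$ are forward connected, and no ordering has more than $\binom n2$ such pairs. For {\tt MRET}, schedule the arcs according to the positions of their tails. This connects the same pairs, out of at most $n^2$. Instances with $n<8$ are solved by enumeration.
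\end{proof}

Vertex weights can be simulated by pendant paths. As before, the center counts in both trees.

\begin{corollary}\label{cor:weights}
If the vertices of a strong digraph $D$ have non-negative weights $w(v)$ of sum $W$, then $D$ has a bi-tree $B$ with $w(B^-),w(B^+)\geq W/3$.
\end{corollary}

\begin{proof}
We may assume that $w(v)<W/3$ for all $v$, since otherwise a single vertex will do. For a positive integer $\lambda$, attach to each vertex $v$ a path of $\lfloor\lambda w(v)\rfloor$ new vertices, with arcs in both directions. The new digraph is strong and has at least $\lambda W$ vertices, so by Theorem~\ref{th:main} it has a bi-tree with at least $\lambda W/3$ vertices in each tree.

If the center were a new vertex, on the path attached to $v$, one of the two trees would lie among the new vertices of this path, as in Proposition~\ref{prop:spider}. This is impossible since $\lambda w(v)<\lambda W/3$. So the center is in $V$, and deleting the new vertices leaves a bi-tree $B$ of $D$. A tree which met the path attached to $v$ contains $v$. Hence both $w(B^-)$ and $w(B^+)$ are at least $W/3-n/\lambda$. As $D$ has finitely many bi-trees, we conclude by letting $\lambda$ tend to infinity.
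\end{proof}

For integer weights it is enough to take $\lambda=3n+1$, so this bi-tree can be found in time polynomial in $n$ and $W$.

\section{Questions}
\label{sec:questions}

Let $r_t$ be the largest constant such that every strong digraph has an ordering with at least $(r_t-o(1))n^2$ forward connected pairs. Its value, asked for in~\cite[Problem~1]{BTV}, remains unknown. Corollary~\ref{cor:forward} gives $r_t\geq 1/8$, and a star with arcs in both directions gives $r_t\leq 1/4$. Our results also leave open the conjecture of~\cite{BTV} that $O(\log n)$ orderings suffice to connect every pair in at least one direction.

Theorem~\ref{th:general} controls the smaller tree and the total size, but it does not let us prescribe the sizes of both trees. The following would extend Theorem~\ref{th:main}, which is the case $s=t$.

\begin{problem}
Let $2\leq s\leq t$ and $n\geq 2s+t-1$. Does every strong digraph on $n$ vertices have a bi-tree in which one tree has at least $s+1$ vertices and the other at least $t+1$?
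\end{problem}

Finally, each round of our algorithm takes linear time, but we only know that it enlarges the peripheral set by at least one vertex. Can a bi-tree as in Theorem~\ref{th:main} be found in time linear, or nearly linear, in the number of arcs?

\end{document}
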